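\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem,a4wide,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\sO}{\mathscr O}
\newcommand{\sA}{\mathscr A}
\newcommand{\sD}{\mathscr D}
\newcommand{\sN}{\mathscr N}
\newcommand{\sT}{\mathscr T}
\newcommand{\sF}{\mathscr F}
\newcommand{\Per}{\mathsf P}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Cohb}{\mathsf{Coh}^{\mathsf b}}
\newcommand{\Db}{\mathsf D^{\mathsf b}}
\newcommand{\bfCoh}{\mathbf{Coh}}
\newcommand{\bfRep}{\mathbf{Rep}}
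\newcommand{\bfPerf}{\mathbf{Perf}_{\mathsf{ps}}}
\newcommand{\bfM}{\mathbf M}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\RHom}{\mathsf{RHom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\sfG}{\mathsf G}
\newcommand{\HBM}{\mathsf H^{\mathsf{BM}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{McKay correspondence for Hall algebras of orbifold surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

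\begin{document}

\begin{abstract}
Let $\cX$ be an orbifold surface, for instance $[\C^2/G]$ with $G\subset\GL(2,\C)$ finite, and let $Y$ be a resolution of its coarse space. Assume that $K_Y\le K_\cX$, as is always the case for the minimal resolution. We prove that the categorified, K-theoretical and cohomological Hall algebras of semistable one-dimensional sheaves on $Y$, for any real polarization and any slope, are Hall algebras of semistable sheaves on $\cX$. The identification comes from a fully faithful Fourier--Mukai functor extending the birational map, and such a functor exists only if $K_Y\le K_\cX$. For the minimal resolution of a Kleinian singularity of any type, we show that the categorified Hall algebra of $\omega$-slope $\mu$ is monoidally equivalent to that of a preprojective algebra of finite type. Its Dynkin diagram is the diagram of the centralizer of $\exp(2\pi i\mu\omega)$.
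\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite subgroup of $\GL(2,\C)$ and let $Y$ be a resolution of $\C^2/G$. When $G\subset \SL(2,\C)$ and $Y$ is minimal, Diaconescu, Porta and Sala \cite{DPS} proved two theorems on the Hall algebras of $Y$. The first identifies the categorified Hall algebra of semistable sheaves of a given positive slope with that of semistable modules over the affine preprojective algebra. The second, for cyclic $G$, compares it with Hall algebras of finite type A.

In this paper we determine the range of both statements. The first holds for all finite subgroups of $\GL(2,\C)$, and in fact for all orbifold surfaces, under a necessary and sufficient condition on the resolution. In this generality the two derived categories need not be equivalent, and the sheaves need not be supported on exceptional curves. The second holds in all ADE types, at all real slopes, and as an equivalence of monoidal categories.

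\subsection{Hall algebras}

An \emph{orbifold surface} is a connected smooth separated two-dimensional Deligne--Mumford stack $\cZ$ of finite type over $\C$, with trivial generic stabilizer and quasi-projective coarse space. Let $\Coh_{\le1}(\cZ)$ be the category of coherent sheaves with proper support of dimension at most one. A \emph{weight} on $\cZ$ is a real linear combination $\zeta$ of functions $\chi(\cV,-)$ on this category, where $\cV$ is a perfect complex. A sheaf $F$ is \emph{$\zeta$-semistable} if $\zeta(F)=0$ and $\zeta(F')\le0$ for all $F'\subset F$. These sheaves form an abelian subcategory $\Coh^\zeta(\cZ)$, closed under extensions. There are two basic examples.

\begin{itemize}[leftmargin=0.7cm]\itemsep0.15cm
\item On a smooth surface $Y$, a class $D\in\Pic(Y)\otimes\R$ gives the weight
\[
\zeta_D(F)\coloneqq\chi(F)-D\cdot\ch_1(F)\ .
\]
If $D=\mu\omega$, with $\omega$ a real polarization and $\mu\in\R$, then $\Coh^{\zeta_D}(Y)$ is the category of $\omega$-semistable one-dimensional sheaves of slope $\mu$.
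\item On $[\C^2/G]$, our sheaves are the finite-dimensional modules over $\C[x,y]\rtimes G$, and weights are King's stability parameters for the McKay quiver.
\end{itemize}

We write $\bfCoh^\zeta(\cZ)$ for the derived moduli stack of $\zeta$-semistable sheaves and $\cS_\bullet\bfCoh^\zeta(\cZ)$ for the 2-Segal derived stack of their flags. For the stacks $\bfM$ of this kind that occur below, the construction of \cite{PS} makes $\Cohb(\bfM)$ an $\mathbb E_1$-monoidal dg-category, the \emph{categorified Hall algebra}. Likewise $\sfG_0(\bfM)$ and the rational Borel--Moore homology $\HBM_\ast(\bfM)$ are associative algebras \cite{KV19,PS}. All three are taken as direct sums over the connected components of $\bfM$.

\subsection{McKay correspondence}

Fix an orbifold surface $\cX$ with coarse space $X$. A \emph{resolution} is a projective birational morphism $\pi\colon Y\to X$ with $Y$ smooth. The canonical divisor of $\cX$ is the pullback of $K_X+B$, where $B=\sum(1-1/m_i)B_i$ and $m_i$ is the order of the generic stabilizer along the curve $B_i$. We write $K_Y\le K_\cX$ if $K_Y\le\pi^\ast(K_X+B)$. The minimal resolution always satisfies this inequality, and other resolutions often do.

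A \emph{McKay functor} from $Y$ to $\cX$ is a fully faithful Fourier--Mukai functor $\Db(Y)\to\Db(\cX)$ whose kernel is a perfect complex supported on $Y\times_X\cX$, isomorphic to the structure sheaf of the diagonal over a dense open subset of $X$.

\begin{theoremintro}\label{thm:A}
The following conditions on a resolution $Y$ of $X$ are equivalent.
\begin{enumerate}\itemsep0.1cm
\item $K_Y\le K_\cX$.
\item There is a McKay functor from $Y$ to $\cX$.
\item For every $D\in\Pic(Y)\otimes\R$, there are a weight $\xi$ on $\cX$ and a McKay functor inducing an equivalence of 2-Segal derived stacks $\cS_\bullet\bfCoh^{\zeta_D}(Y)\simeq\cS_\bullet\bfCoh^\xi(\cX)$.
\end{enumerate}
The functor in \textup{(3)} induces an equivalence of $\mathbb E_1$-monoidal dg-categories
\[
\Cohb(\bfCoh^{\zeta_D}(Y))\simeq\Cohb(\bfCoh^\xi(\cX))
\]
and isomorphisms of the K-theoretical and of the cohomological Hall algebras.

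Assume \textup{(1)}. If $\cX=[\C^2/G]$, or if $\cX$ has finitely many stacky points, the same conclusions hold at infinite slope: zero-dimensional sheaves on $Y$ correspond to zero-dimensional sheaves on $\cX$ which are semistable for a suitable weight. For $\cX=[\C^2/G]$, everything holds equivariantly for any torus $T\subset\GL(2,\C)$ centralizing $G$.
\end{theoremintro}

The main assertion is (1)$\Rightarrow$(3). One weight $\xi$ serves for all Chern classes at once, and \emph{every} $\xi$-semistable sheaf comes from $Y$, although the functor is in general not essentially surjective.

\subsection{The ADE case}

Let $G\subset\SL(2,\C)$ be nontrivial and let $Y$ be the minimal resolution. The classes of square $-2$ in $H_2(Y,\Z)$ form a root system $\Delta$, whose positive roots $\Delta^+$ are the effective ones. For $D\in\Pic(Y)\otimes\R$ put
\[
\Delta_D\coloneqq\{\beta\in\Delta\mid D\cdot\beta\in\Z\}\ ,\qquad \Delta_D^+\coloneqq\Delta_D\cap\Delta^+\ .
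\]
Viewing $D$ as a real coweight, $\Delta_D$ is the root system of the centralizer of $\exp(2\pi iD)$ in the adjoint group. Let $\mathfrak g_D$ be the semisimple Lie algebra with this root system, and let $\cQ_1,\dots,\cQ_s$ be orientations of the components of its Dynkin diagram. For a quiver $\cQ$, we denote by $\Pi_\cQ$ its preprojective dg-algebra and by $\bfRep(\Pi_\cQ)$ the derived stack of finite-dimensional representations.

\begin{theoremintro}\label{thm:B}
Let $D\in\Pic(Y)\otimes\R$.
\begin{enumerate}\itemsep0.1cm
\item The map $\ch_1$ is a bijection from the isomorphism classes of $\zeta_D$-stable sheaves to the simple roots of $\Delta_D^+$, and
\[
\cS_\bullet\bfCoh^{\zeta_D}(Y)\simeq\prod_{c=1}^s\cS_\bullet\bfRep(\Pi_{\cQ_c})\ .
\]
\item There is an equivalence of $\mathbb E_1$-monoidal dg-categories
\[
\bigotimes_{c=1}^s\Cohb(\bfRep(\Pi_{\cQ_c}))\xrightarrow{\ \sim\ }\Cohb(\bfCoh^{\zeta_D}(Y))\ ,
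\]
and there are analogous algebra isomorphisms for $\sfG_0$ and $\HBM_\ast$. They also hold equivariantly for any torus $T\subset\GL(2,\C)$ centralizing $G$.
\item Let $T$ be the torus of scalars. Up to the usual twists of the products, the equivariant cohomological Hall algebra is the positive half of the Yangian of $\mathfrak g_D$, and the equivariant K-theoretical Hall algebra with rational coefficients is Lusztig's integral form of the Drinfeld half of the quantum loop algebra of $\mathfrak g_D$.
\end{enumerate}
The diagrams which occur are exactly the proper full subdiagrams of the affine Dynkin diagram of $G$. Each occurs for an integral polarization and a positive rational slope.
\end{theoremintro}

Tensor products of dg-categories are idempotent complete, and in the equivariant case all tensor products are relative to $\mathsf BT$. In type A, the $\cQ_c$ correspond to the chains of \cite{DPS}, where a monoidal functor as in (2) is constructed. In types D and E one also obtains diagrams which are not configurations of curves on $Y$: type $E_8$ yields $A_8$, $D_8$ and $A_4\times A_4$, among others.

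\subsubsection{Betti numbers}
Let $\bfM_\beta\subset\bfCoh^{\zeta_D}(Y)$ be the locus where $\ch_1=\beta$. Its Borel--Moore homology is even, and
\begin{equation}\label{eq:betti}
\sum_{\beta}\sum_{i}\dim\HBM_{\beta^2-2i}(\bfM_\beta)\,q^iy^\beta=\prod_{\gamma\in\Delta_D^+}\prod_{k\ge0}\frac1{1-q^ky^\gamma}\ .
\end{equation}

\subsection{Constellations, reflection functors and Hall algebras}

The work on Hall algebras of resolutions which followed \cite{DPS} concerns Kleinian singularities. Jindal \cite{Jin} recovered the cohomological statement in type A from a computation for cyclic quivers. In \cite{DPSSV} and \cite{SSS}, the cohomological Hall algebra of all sheaves supported on the exceptional fibre, on the resolution and on the intermediate Kleinian orbifolds, is described through the affine Yangian. We keep the semistability condition throughout, and do not compute the Hall algebra of all sheaves.

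Outside $\SL(2,\C)$, the closest earlier result is Ishii's theorem \cite{Ish}: for $G$ abelian or small, $Y$ is a moduli space of $G$-constellations if and only if $K_Y\le K_{[\C^2/G]}$. The preprint \cite{Con} extends it to all $G$. It corresponds to sheaves of length one on $Y$, and we use it only at infinite slope. That case of Theorem~\ref{thm:A} depends on \cite{Con} when $G$ is neither abelian nor small; nothing else does.

We claim no novelty for the equivalence of (1) and (2) in Theorem~\ref{thm:A}, which serves to show that the range is optimal. The functors are composites of those of \cite{KV00,BKR,IU,Kaw05,Orl}, the reduction through $G\cap\SL(2,\C)$ follows \cite{IU,Ish}, and (2)$\Rightarrow$(1) adapts an argument of Kawamata \cite{Kaw02}. The perverse $t$-structures are modelled on \cite{Bri,VdB}, and the filtration in the proof of Proposition~\ref{prop:modification} on \cite{Yos}. The compatibility of reflection functors with semistability, used for Theorem~\ref{thm:B}, is known from \cite{SY,BKT}. Part (3) of that theorem rests on \cite{SV,YZ,VV}.

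The new step is the transfer of stability along a functor $\Phi$ which is not an equivalence. We pull the weight back by the right adjoint of $\Phi$, and subtract a small generic multiple of a function measuring the failure of an object to lie in the image. An estimate independent of the Chern class then shows that the semistable objects on the two sides agree (Lemma~\ref{lem:transfer}).

\subsection{Outline}

In \S\ref{s:sheaves} we factor the birational map from $Y$ to $\cX$ into elementary steps and follow semistable sheaves through each of them. In \S\ref{s:hall} we pass to derived stacks and Hall algebras. Appendix~\ref{s:tilting} constructs the perverse $t$-structure, and Appendix~\ref{s:local} contains the local cohomology computations.

\section{Semistable sheaves on resolutions of orbifold surfaces}\label{s:sheaves}

In this section we prove the statements about abelian categories which underlie Theorems~\ref{thm:A} and~\ref{thm:B}.

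\subsection{Birational geometry of the resolutions}

A \emph{model} is an orbifold surface $\cZ$ whose coarse space $Z$ comes with a projective birational morphism to $X$. For a prime divisor $E$ over $Z$, let $a(E,\cZ)$ be its log discrepancy for the pair formed by $Z$ and the boundary divisor of $\cZ$. Thus $K_Y\le K_\cX$ means that $a(E,\cX)\le1$ for every $\pi$-exceptional curve $E$.

Let $z\in Z$ have stabilizer $G$, acting on the tangent space $V\simeq\C^2$. A \emph{chart} at $z$ consists of \'etale maps $Z\leftarrow U\to V/G$ and an isomorphism between the pullbacks of $\cZ$ and $[V/G]$, such that the preimages of $z$ and of $0$ are the same single point. Charts exist by Luna's slice theorem. We use two kinds of diagrams
\begin{equation}\label{eq:local}
\cZ'_0\xleftarrow{\ p\ }\cW_0\xrightarrow{\ q\ }[V/G]\ .
\end{equation}

\emph{Type I.} Assume that $N\coloneqq G\cap\SL(V)$ is nontrivial. Let $Y_N$ be the Hilbert scheme of $N$-clusters, which is the minimal resolution of $V/N$, and let $\Gamma\subset Y_N\times V$ be the universal cluster. Put $\cZ_0'=[Y_N/(G/N)]$ and $\cW_0=[\Gamma/G]$. The stabilizers of $\cZ'_0$ are cyclic. The log discrepancies of $\cZ'_0$ and $[V/G]$ agree, because $Y_N\to V/N$ is crepant.

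\emph{Type II.} Assume that $G$ is abelian, and diagonalize it. Then $[V/G]$ is the toric stack with lattice
\[
\Lambda=\{u\in\Q^2\mid \mathsf{diag}(e^{2\pi iu_1},e^{2\pi iu_2})\in G\}
\]
and ray generators $e_1,e_2$. Write $|u|=u_1+u_2$. Choose $w\in\Lambda$ with positive coordinates and $|w|\le1$, and let $\cZ'_0$ be the toric stack with ray generators $e_1,w,e_2$.

Explicitly, write $w=(a/n,b/n)$ with $\gcd(a,b,n)=1$, so that $a+b\le n$. Put $\widetilde V=(V\smallsetminus0)\times\C$, and let $\widetilde G\subset(\C^\ast)^3$ be generated by $G\times1$ and the image of $\lambda(s)=(s^a,s^b,s^{-n})$. Then
\[
\cZ'_0=[\widetilde V/\widetilde G]\ ,\qquad\cW_0=[\widetilde V/(G\times\C^\ast)]\ ,
\]
where $\C^\ast$ acts with weights $(a,b,-1)$, and
\[
p(x,y,v)=(x,y,v^n)\ ,\qquad q(x,y,v)=(v^ax,v^by)\ .
\]

In both types $p$ and $q$ are proper and are isomorphisms away from the origin, and $p$ is flat and quasi-finite. Pull \eqref{eq:local} back to a chart and extend it by the identity over $Z\smallsetminus z$, using \'etale descent. This gives a diagram $\cZ'\xleftarrow{p}\cW\xrightarrow{q}\cZ$, which we call an \emph{elementary modification} of $\cZ$ at $z$. The coarse space $Z'$ is $\Q$-factorial, and its exceptional curves over $z$ have negative definite intersection matrix. So there is an exceptional Cartier divisor $A$ such that $L\coloneqq\sO(-A)$ is very ample over $Z$. In particular $\cZ'$ is a model.

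\begin{proposition}\label{prop:factor}
Assume that $K_Y\le K_\cX$. There are models $\cX=\cZ_1,\cZ_2,\dots,\cZ_l$, each an elementary modification of the previous one, such that $\cZ_l$ is a root stack over a smooth surface $Y'$ along disjoint smooth curves, and $Y'$ is obtained from $Y$ by successively blowing up points.
\end{proposition}

\begin{proof}
Only finitely many points have a stabilizer which is neither trivial nor generated by one reflection. After modifications of type I we may therefore assume that all stabilizers are abelian, without changing any log discrepancy.

For a model $\cZ$ with abelian stabilizers, let $\mathfrak E(\cZ)$ be the set of divisors $E$ exceptional over $Z$ with $a(E,\cZ)\le1$. In a chart, a primitive $u\in\Lambda$ with positive coordinates defines a toric divisor $E_u$ of log discrepancy $|u|$. Any other divisor over the origin has, on some toric resolution, a centre which is a point lying on exactly one toric curve. Its log discrepancy is therefore greater than $1$. Hence the members of $\mathfrak E(\cZ)$ over $z$ are the $E_u$ with $|u|\le1$. There are none if $\Lambda=\frac1m\Z\times\Z$, so $\mathfrak E(\cZ)$ is finite.

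If some member lies over $z$, perform the modification of type II for which $|w|\le1$ is as large as possible; $w$ need not be primitive. Let $E_w$ be the extracted curve. For $u=\alpha e_i+\beta w$ with $\alpha,\beta>0$, the new log discrepancy of $E_u$ is $\alpha+\beta$, and
\[
|u|\le\alpha+\beta\le|u|/|w|\ .
\]
By the choice of $w$, we have $\alpha+\beta\le1$ if and only if $|u|\le1$. So $\mathfrak E(\cZ')=\mathfrak E(\cZ)\smallsetminus\{E_w\}$. After finitely many steps we reach $\cZ_l$ with $\mathfrak E(\cZ_l)=\emptyset$, and every divisor with $a(E,\cX)\le1$ appears on its coarse space $Y'$.

Take a chart of $\cZ_l$, and let $f_i=e_i/m_i$ be the primitive vectors on the axes. If they did not span $\Lambda$, then $\Lambda$ would contain $\alpha f_1+\beta f_2$ and $(1-\alpha)f_1+(1-\beta)f_2$ with $0<\alpha,\beta<1$, and one of these would satisfy $|u|\le1$. So they span $\Lambda$. Since $|f_1+f_2|>1$, one of the $m_i$ equals $1$. Thus $Y'$ and the boundary divisor are smooth, and $\cZ_l$ is the associated root stack \cite{GS}.

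Finally, the birational map $Y\dashrightarrow Y'$ over $X$ contracts no curve. Its inverse is therefore a morphism, hence a composite of blow-ups of points.
\end{proof}

\subsection{McKay functors}

We define McKay functors between two models as in the introduction. They are closed under composition. If $\Phi\colon\Db(\cZ')\to\Db(\cZ)$ has kernel $\cU$, its left adjoint $\Phi^L$ and its right adjoint $\Psi$ have kernels $\cU^\vee\otimes\omega_\cZ[2]$ and $\cU^\vee\otimes\omega_{\cZ'}[2]$. All three functors preserve the complexes with proper support of dimension at most one.

\begin{lemma}\label{lem:elementary}
For an elementary modification at $z$, the functor $\Phi=Rq_\ast p^\ast$ is a McKay functor, equal to the identity away from $z$. Moreover:
\begin{enumerate}
\item $\Phi$ takes sheaves to complexes in degrees $\ge0$, and zero-dimensional sheaves to sheaves;
\item $\Psi$ takes sheaves to complexes in degrees $-1$ and $0$;
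\item the sheaves killed by $\Psi$ are supported at $z$ and form a Serre subcategory.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $p$ is flat and quasi-finite. The other assertions, including the invertibility of the unit $\mathsf{id}\to\Psi\Phi$, are \'etale local on $Z$. We check them on an affine chart.

By Lemma~\ref{lem:generator} and flat base change, $\cZ'$ has there a vector bundle $\cP$ generating its derived category, such that $\Phi\cP=\sO\otimes W$ for a representation $W$ of $G$ and $\Phi$ is an isomorphism on $\RHom(\cP,\cP)$. So $\Phi$ is fully faithful. For a sheaf $M$ we get
\[
\RHom(\cP,\Psi M)=\Hom_G(W,M)\ .
\]
This lies in degree $0$ and is exact in $M$, which gives (3). The fibres of $Z'\to Z$ have dimension at most one, so $\Ext^i(\cP,-)$ vanishes on sheaves for $i\ge2$. The hypercohomology spectral sequence thus degenerates, and $\RHom(\cP,\cH^j\Psi M)=0$ for $j\ne-1,0$. This gives (2).
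\end{proof}

\begin{proposition}\label{prop:necessary}
If there is a McKay functor $\Phi$ from $Y$ to $\cX$, then $K_Y\le K_\cX$.
\end{proposition}

\begin{proof}
The formulas for the adjoints give $\Psi(\omega_\cX\otimes\Phi(-))\simeq\omega_Y\otimes\Phi^L\Phi(-)\simeq\omega_Y\otimes(-)$ at the level of kernels. By adjunction we obtain a morphism
\[
\sigma\colon\cU\otimes\omega_Y\longrightarrow\cU\otimes\omega_\cX\ .
\]
The construction commutes with restriction to open subsets of $X$. Where $\Phi$ is the identity, $\sigma$ is therefore the tautological identification of the canonical bundles.

Let $E\subset Y$ be an exceptional curve. As $\cX\to X$ is proper, there is a discrete valuation ring $R$ dominating $\sO_{Y,E}$ such that $\mathsf{Spec}\,R\to X$ lifts to $\cX$. The pullback of $\cH^0(\cU)$ along $\mathsf{Spec}\,R\to Y\times\cX$, modulo torsion, is free of rank one. Hence $\sigma$ induces a map $\omega_Y|_R\to\omega_\cX|_R$ extending the identification at the generic point. This says that $a(E,\cX)\le1$.
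\end{proof}

\subsection{Perverse coherent sheaves and transfer of stability}\label{ss:transfer}

Let $\sD'$ and $\sD$ be stable dg-categories with bounded $t$-structures, with hearts $\sA'$ and $\sA$. Let $\Phi\colon\sD'\to\sD$ be fully faithful and exact, with right adjoint $\Psi$. We assume:
\begin{enumerate}[label=(P\arabic*)]\itemsep0.1cm
\item $\Phi(\sA')\subset\sD^{\ge0}$ and $\Psi(\sA)\subset\sD'^{\,[-1,0]}$.
\item $\sN\coloneqq\{M\in\sA\mid\Psi M=0\}$ is a Serre subcategory, and carries an additive integer-valued function $\ell$ which is positive on nonzero objects.
\end{enumerate}

By Lemma~\ref{lem:tilting}, there is a torsion pair $(\sT,\sF)$ in $\sA'$, with tilted heart $\Per=\langle\sF[1],\sT\rangle$, such that $\Psi$ restricts to an exact functor $\sA\to\Per$. For $P\in\Per$ one has $\Phi P\in\sD^{\le0}$ and $\Psi\cH^0\Phi P=P$. Also $\Phi(\sT)\subset\sA$ and $\cH^0\Phi(\sF)\subset\sN$, and the cone $C(M)$ of the counit $\Phi\Psi M\to M$ has cohomology in $\sN$. We may therefore define
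\[
h(F)\coloneqq\ell(\cH^0\Phi F)\quad(F\in\sF)\ ,\qquad\nu(M)\coloneqq\sum_i(-1)^i\ell(\cH^iC(M))\quad(M\in\sD)\ .
\]
The function $\nu$ is additive, vanishes on the image of $\Phi$, and equals $\ell$ on $\sN$. Since $\cH^0\Phi$ is left exact, $h$ is monotone under inclusions and subadditive on short exact sequences in $\sF$.

\begin{lemma}\label{lem:transfer}
Let $\zeta\colon\mathsf K_0(\sA')\to\R$ be additive, and let $\eps>0$ lie outside the $\Q$-span of its values. Assume that
\begin{equation}\label{eq:negative}
\zeta(F)+\eps h(F)<0\qquad\text{for all nonzero }F\in\sF\ .
\end{equation}
Put $\xi\coloneqq\zeta\circ\Psi-\eps\nu$.
\begin{enumerate}
\item Let $P\in\Per$, and let $M$ be a quotient of $\cH^0\Phi P$. Then $Q=\Psi M$ is a quotient of $P$, the object $\cH^0Q$ is a quotient of $\cH^0P$, and
\begin{equation}\label{eq:estimate}
\xi(M)\ge\zeta(\cH^0Q)-(\zeta+\eps h)(\cH^{-1}Q)\ge\zeta(\cH^0Q)\ .
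\end{equation}
\item $\Phi$ is an equivalence from the $\zeta$-semistable objects of $\sA'$ to the $\xi$-semistable objects of $\sA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first two claims hold because $\Psi\colon\sA\to\Per$ is exact and $\cH^0\colon\Per\to\sA'$ is right exact. The map $\Phi P\to M$ factors through the counit, so $\cH^0\Phi Q\to M$ is onto. Let $K$ be its kernel. Apply $\Phi$ to the triangle $\cH^{-1}Q[1]\to Q\to\cH^0Q$. We find that $\Phi Q$ lies in degrees $-1$ and $0$, with $\cH^{-1}\Phi Q=\cH^0\Phi(\cH^{-1}Q)$. So $C(M)$ has this object in degree $-2$, has $K$ in degree $-1$, and has no other cohomology. Hence
\[
\nu(M)=h(\cH^{-1}Q)-\ell(K)\le h(\cH^{-1}Q)\ .
\]
Together with \eqref{eq:negative} this gives \eqref{eq:estimate}.

(2) Let $F$ be $\zeta$-semistable. Its quotients have $\zeta\ge0$, so $F\in\sT$ by \eqref{eq:negative}. Thus $\Phi F\in\sA$ and $\xi(\Phi F)=0$. By (1) with $P=F$, every quotient of $\Phi F$ has $\xi\ge0$. So $\Phi F$ is semistable.

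Conversely, let $M$ be $\xi$-semistable, and put $P=\Psi M$. By the choice of $\eps$, the equation $\xi(M)=0$ gives $\nu(M)=0$ and $\zeta(P)=0$. If $P'\subset P$ in $\Per$, the image $M'$ of $\cH^0\Phi P'\to M$ satisfies $\Psi M'=P'$. Since $\xi(M')\le0$, part (1) gives
\[
\zeta(\cH^0P')-(\zeta+\eps h)(\cH^{-1}P')\le0\ .
\]
Taking $P'=\cH^{-1}P[1]$ and using \eqref{eq:negative}, we get $\cH^{-1}P=0$. So $P\in\sT$. Now let $F\subset P$ in $\sA'$, with torsion part $F_\sT$. As $P/F_\sT\in\sT$, we may take $P'=F_\sT$, and we get $\zeta(F)\le\zeta(F_\sT)\le0$. So $P$ is $\zeta$-semistable.

The counit $\Phi P\to M$ is now a morphism in $\sA$, with kernel $K$ and cokernel $K'$ in $\sN$. Semistability gives $0\le\xi(K')=-\eps\ell(K')$, so $K'=0$. Then $\ell(K)=-\nu(M)=0$, and $M\simeq\Phi P$.
\end{proof}

To apply the lemma repeatedly we need a class of weights which it preserves.

\begin{definition}
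A weight on a model $\cZ$ is \emph{admissible} if it is bounded above on the subsheaves of each object of $\Coh_{\le1}(\cZ)$, and is positive on all but finitely many simple sheaves. We write $(\cZ',\zeta)\leadsto(\cZ,\xi)$ if some McKay functor restricts to an equivalence $\Coh^\zeta(\cZ')\simeq\Coh^\xi(\cZ)$.
\end{definition}

The weights $\zeta_D$ are admissible: for $F'\subset F$ we have $\chi(F')\le\dim H^0(F)$, and $\ch_1(F')$ takes finitely many values. On each model we fix a vector bundle $\cG$ whose fibres contain all irreducible representations of all stabilizers. Stabilizers act faithfully on tangent spaces, so a sum of enough tensor powers of the tangent bundle will do.

\begin{proposition}\label{prop:modification}
Let $\cZ'$ be an elementary modification of $\cZ$ at $z$. For every admissible weight $\zeta$ on $\cZ'$ there is an admissible weight $\xi$ on $\cZ$ with $(\cZ',\zeta)\leadsto(\cZ,\xi)$. The functor is $\Phi(L^k\otimes-)$ with $k\gg0$.
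\end{proposition}

\begin{proof}
Take $\sA'=\Coh_{\le1}(\cZ')$ and $\sA=\Coh_{\le1}(\cZ)$, and let $\sD'$ and $\sD$ consist of the bounded complexes with cohomology in them. By Lemma~\ref{lem:elementary}, (P1) and (P2) hold with $\ell=\chi(\cG,-)$.

\emph{Step 1: the sheaves in $\sF$.} Zero-dimensional sheaves lie in $\Psi(\sA)\cap\sA'=\sT$ by Lemma~\ref{lem:elementary}(1), so a nonzero $F\in\sF$ is pure of dimension one. Write $F[1]=\Psi M$ with $M\in\sA$. Since $\Psi$ is the identity away from $z$, both $F$ and $M$ vanish there, and $M$ has finite length. Choose $M$ of minimal length, so that it has no nonzero quotient in $\sN$.

A simple quotient $\sO_z\otimes\rho$ of $M$ then gives an epimorphism $F[1]\to\Psi(\sO_z\otimes\rho)\ne0$ in $\Per$. The target has $\cH^0=0$. So we get a nonzero map from $F$ to one of the finitely many sheaves
\[
F_\rho\coloneqq\cH^{-1}\Psi(\sO_z\otimes\rho)\in\sF\ .
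\]
Its kernel lies in $\sF$ and has smaller multiplicity. By induction, $F$ has a finite filtration whose factors are nonzero subsheaves of the $F_\rho$.

\emph{Step 2: the twist.} By admissibility of $\zeta$ and monotonicity of $h$, there is a constant $c_1$ with $\zeta+h\le c_1$ on all subsheaves of all the $F_\rho$.

Take a general section of $L$ over a neighbourhood of the fibre above $z$. It vanishes on this fibre at a finite set $\Sigma$ which meets every component, and $\zeta$ is positive on the simple sheaves supported on $\Sigma$. Let $c_2>0$ be the least of these finitely many values. If $F\ne0$ is pure of dimension one and supported on the fibre, the section gives an injection $F\otimes L^{-1}\to F$ with nonzero cokernel supported on $\Sigma$. Hence
\[
\zeta_k(F)\coloneqq\zeta(F\otimes L^{-k})\le\zeta(F)-kc_2\qquad(k\ge0)\ .
\]
Fix $k>c_1/c_2$. Then $\zeta_k+h<0$ on the nonzero subsheaves of the $F_\rho$. By Step~1 and subadditivity, the same holds on all nonzero objects of $\sF$.

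Choose $\eps\in(0,1)$ outside the $\Q$-span of the values of $\zeta$, which is countable. Lemma~\ref{lem:transfer} applies to the admissible weight $\zeta_k$. It shows that $\Phi(L^k\otimes-)$ identifies the $\zeta$-semistable sheaves with the $\xi$-semistable ones, for $\xi=\zeta_k\circ\Psi-\eps\nu$.

\emph{Step 3: $\xi$ is an admissible weight.} It is a weight because
\[
\chi(\cV,\Psi M)=\chi(\Phi\cV,M)\ ,\qquad\nu(M)=\chi(\cG,M)-\chi(\Phi\Phi^L\cG,M)\ .
\]
It agrees with $\zeta$ on simple sheaves away from $z$. It remains to bound $\xi$ from below on the quotients of a given $M\in\sA$. The cokernel of $\cH^0\Phi\Psi M\to M$ has finite length, so it suffices to treat quotients of $\cH^0\Phi\Psi M$. On these, \eqref{eq:estimate} bounds $\xi$ from below by the infimum of $\zeta_k$ on the quotients of $\cH^0\Psi M$, which is finite.
\end{proof}

\subsection{Root stacks and blow-ups}

The two remaining steps of Proposition~\ref{prop:factor} do not satisfy (P2) in general. We treat them directly.

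\begin{proposition}\label{prop:root}
Let $\cZ$ be a model, and let $p\colon\widetilde\cZ\to\cZ$ be the $m$-th root stack, $m\ge2$, along a smooth closed curve $B$ containing no stacky point. Let $\zeta$ be an admissible weight on $\cZ$ which is positive on all simple sheaves. Then $\widetilde\cZ$ has a weight $\xi$ with the same two properties such that $p^\ast$ gives $(\cZ,\zeta)\leadsto(\widetilde\cZ,\xi)$.
\end{proposition}

\begin{proof}
The functor $p^\ast$ is exact, and it is a McKay functor since $Rp_\ast\sO=\sO$. Let $\widetilde B$ be the root of $B$, and put $M_j=p_\ast(M(j\widetilde B))$ for a sheaf $M$ on $\widetilde\cZ$. By \cite{BV}, this is an exact equivalence with parabolic sheaves
\[
\cdots\to M_0\to M_1\to\cdots\ ,\qquad M_{j+m}=M_j(B)\ .
\]
The sheaf $p^\ast F$ corresponds to $M_0=\dots=M_{m-1}=F$ with identity maps.

Let $H$ be an ample line bundle on $Z$, and put $r(F)=\chi(\cG,F\otimes H)-\chi(\cG,F)$. This weight vanishes on zero-dimensional sheaves and is positive on all others. Choose $a_0,\dots,a_{m-1}$ close to $1$, and $b_j$ close to $j(m-j)$ for $0<j<m$. We take these $2m-1$ positive numbers linearly independent over the field generated by the values of $\zeta$. Put $b_0=b_m=0$ and $c_j=b_{j+1}-b_j$. The numbers $c_j/a_j$ are close to $m-2j-1$, so they decrease strictly. Define
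\[
\xi(M)=\sum_{j=0}^{m-1}(a_j\zeta+c_jr)(M_j)=\sum_{j=0}^{m-1}a_j\zeta(M_j)-\sum_{j=1}^{m-1}b_j\big(r(M_j)-r(M_{j-1})\big)\ .
\]
This is a weight. By the first expression it is admissible and positive on all simple sheaves.

Let $F$ be $\zeta$-semistable. Then $\xi(p^\ast F)=0$. A subsheaf $M\subset p^\ast F$ has $M_0\subset\dots\subset M_{m-1}\subset F$, so $\xi(M)\le0$ by the second expression.

Conversely, let $M$ be $\xi$-semistable. By linear independence, $\zeta(M_j)=0$ and $r(M_j)=r(M_0)$ for $0\le j<m$. Fix $0<j<m$, and let $K$ and $K'$ be the kernel and cokernel of $M_{j-1}\to M_j$. Then $\zeta(K)=\zeta(K')$ and $r(K)=r(K')$. Placing $K$ and its twists in the positions congruent to $j-1$, and zero elsewhere, gives a subsheaf of $M$. Likewise $K'$ in position $j$ gives a quotient. Hence
\[
-\frac{c_j}{a_j}\,r(K)\le\zeta(K)\le-\frac{c_{j-1}}{a_{j-1}}\,r(K)\ .
\]
This forces $r(K)=0$ and then $\zeta(K)=0$. So $K$ and $K'$ are zero-dimensional with $\zeta=0$, and both vanish. Thus $M=p^\ast F$ for some $F$. Since $\xi\circ p^\ast=(\sum_j a_j)\zeta$, the sheaf $F$ is semistable.
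\end{proof}

\begin{proposition}\label{prop:blowup}
Let $p\colon Y'\to Y$ be the blow-up of a smooth surface at a point, with exceptional curve $E$, and let $D\in\Pic(Y)\otimes\R$. Let $\eps\in(0,1)$ lie outside the $\Q$-span of the values of $\zeta_D$, and put $D'=p^\ast D-\eps E$. Then $Lp^\ast$ gives $(Y,\zeta_D)\leadsto(Y',\zeta_{D'})$.
\end{proposition}

\begin{proof}
Write $\zeta=\zeta_D$ and $\zeta'=\zeta_{D'}$, so that $\zeta'(M)=\zeta(Rp_\ast M)+\eps E\cdot\ch_1(M)$. Let $K\ne0$ be a sheaf supported on $E$, with $\ch_1(K)=eE$. Then $\zeta'(K)=\chi(K)-\eps e$, and:
\begin{enumerate}[label=(\alph*)]
\item if $H^0(K)=0$, then $\zeta'(K)<0$;
\item if $K$ is globally generated, then $\zeta'(K)>0$.
\end{enumerate}
For (a), note that $\chi(K)\le0$ and $e>0$. For (b), filter $K$ by the powers of the ideal of $E$. The factors are globally generated sheaves on $\mathbb P^1$, and a nonzero one has $\chi\ge\max(1,\mathsf{rk})$.

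A pure one-dimensional sheaf $F$ on $Y$ has projective dimension one, so $Lp^\ast F=p^\ast F$ and $Rp_\ast p^\ast F=F$. Let $F$ be $\zeta$-semistable, hence pure, and let $M\subset p^\ast F$. Let $F'$ be the saturation of $p_\ast M$ in $F$, so that $p^\ast F'\subset p^\ast F$, and put $M'=M\cap p^\ast F'$. The sheaf $p^\ast F'/M'$ is the sum of a globally generated sheaf supported on $E$ and a zero-dimensional sheaf. The sheaf $M/M'\subset p^\ast(F/F')$ is supported on $E$, and it has no sections because $F/F'$ is pure or zero. By (a) and (b),
\[
\zeta'(M)=\zeta(F')-\zeta'(p^\ast F'/M')+\zeta'(M/M')\le0\ .
\]
So $p^\ast F$ is $\zeta'$-semistable.

Conversely, let $M$ be $\zeta'$-semistable. By the choice of $\eps$, we have $E\cdot\ch_1(M)=0$, that is, $\chi(M,\sO_E(-1))=0$. By (a), $\Hom(M,\sO_E(-1))=0$. By (b), $\Hom(\sO_E,M)=0$, and this space is dual to $\Ext^2(M,\sO_E(-1))$. Hence $\RHom(M,\sO_E(-1))=0$.

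Orlov's decomposition $\Db(Y')=\langle\sO_E(-1),Lp^\ast\Db(Y)\rangle$ \cite{Orl} now gives $M=Lp^\ast F$ with $F=Rp_\ast M$. As $p^\ast\cH^1F=\cH^1M=0$, the complex $F$ is a sheaf. It is pure, since $\Hom(\sO_y,F)=\Hom(p^\ast\sO_y,M)=0$ for all $y\in Y$. For a saturated $F'\subset F$ we have $p^\ast F'\subset M$, so $\zeta(F')=\zeta'(p^\ast F')\le0$. Thus $F$ is semistable.
\end{proof}

\subsection{McKay correspondence for the categories of semistable sheaves}

\begin{theorem}\label{thm:abelian}
Assume that $K_Y\le K_\cX$. For every $D\in\Pic(Y)\otimes\R$ there is a weight $\xi$ with $(Y,\zeta_D)\leadsto(\cX,\xi)$.
\end{theorem}

\begin{proof}
Use the factorization of Proposition~\ref{prop:factor}. Proposition~\ref{prop:blowup} leads from $Y$ to $Y'$. Proposition~\ref{prop:root}, applied to one curve at a time, leads from $Y'$ to $\cZ_l$. Proposition~\ref{prop:modification} leads from each $\cZ_{i+1}$ to $\cZ_i$.
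\end{proof}

We turn to infinite slope. A \emph{$G$-constellation} is a sheaf on $[\C^2/G]$ whose dimension vector is that of the regular representation, denoted $\delta$. We use the following two facts.
\begin{itemize}[leftmargin=0.7cm]\itemsep0.1cm
\item For generic $\theta$ with $\theta(\delta)=0$, the moduli space $\mathcal M_\theta$ of $\theta$-stable $G$-constellations is a resolution of $\C^2/G$, and its universal family defines a fully faithful functor \cite{Ish}.
\item Every resolution with $K_Y\le K_{[\C^2/G]}$ is such an $\mathcal M_\theta$. This is proved in \cite{Ish} for $G$ abelian or small, and in \cite{Con} in general.
\end{itemize}

\begin{proposition}\label{prop:infinite}
Assume that $K_Y\le K_\cX$, and that $\cX$ is $[\C^2/G]$ or has finitely many stacky points. There are a weight $\theta$ and a McKay functor identifying the zero-dimensional sheaves on $Y$ with the $\theta$-semistable zero-dimensional sheaves on $\cX$.
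\end{proposition}

\begin{proof}
Let $\cX=[\C^2/G]$ and $Y=\mathcal M_\theta$. Normalize the universal family so that its $G$-invariant part is $\sO_Y$. It then defines a McKay functor $\Phi$. Move $\theta$ within its chamber so that the only dimension vectors it kills are the multiples of $\delta$. Since $\Phi$ is fully faithful, it suffices to show that every $\theta$-stable $M$ is one of the $\Phi\sO_y$.

Suppose that $M$ is not, and let $n\delta$ be its dimension vector. Then $\Hom(\Phi\sO_y,M)=0$ for all $y$, so $\RHom(\sO_y,\Psi M)$ lies in degrees $1$ and $2$. Hence $\Psi M$ is locally a complex of free modules in degrees $-1$ and $0$. It vanishes generically, so it is a sheaf without zero-dimensional subsheaves. On the other hand, weights on $\cX$ depend only on dimension vectors. For every line bundle $\mathcal L$ on $Y$ we thus have
\[
\chi(\mathcal L,\Psi M)=\chi(\Phi\mathcal L,M)=n\,\chi(\Phi\mathcal L,\Phi\sO_y)=n\ .
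\]
So $\Psi M$ is nonzero and zero-dimensional, a contradiction.

Now let $\cX$ have finitely many stacky points $z$. Their stabilizers are small. A chart at $z$ transports $Y$ to a resolution of $V/G$, to which the first case applies, with some parameter $\theta_z$. The normalized kernels are the diagonal away from the origin, so they glue with the diagonal to a McKay functor for $\cX$.

In terms of characters, the Euler form on the sheaves $\sO_z\otimes\rho$ is given by multiplication by the class function $\det(1-g)$, up to duality. This function vanishes only at $g=1$. So $\theta_z$, which kills $\delta$, is a real combination of the weights $\chi(\sO_z\otimes\rho,-)$. Take $\theta=\sum_z\theta_z$. Zero-dimensional sheaves decompose according to their support, and the claim follows from the first case.
\end{proof}

\begin{lemma}\label{lem:equivariant}
Let $\cX=[\C^2/G]$ and let $T\subset\GL(2,\C)$ be a torus centralizing $G$. If $K_Y\le K_\cX$, then $T$ acts on $Y$, and the kernels in Theorem~\ref{thm:abelian} and Proposition~\ref{prop:infinite} can be taken $T$-equivariant.
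\end{lemma}

\begin{proof}
If $G$ is abelian, diagonalize $G$ and $T$ together; the whole factorization is then toric. Otherwise the first modification is $[Y_N/(G/N)]$, which is equivariant. The centres of the divisors in $\mathfrak E([Y_N/(G/N)])$ form a finite invariant set, so $T$ fixes them. By Sumihiro's theorem, a point of $Y_N$ above such a centre has an affine neighbourhood invariant under $T$ and the stabilizer. Linearizing the action of this diagonalizable group gives an equivariant chart, and all later modifications are toric in these charts.

The line bundles $L$ and the root stacks are defined by invariant divisors. The morphism $Y'\to Y$ contracts invariant curves, so the action descends through each blow-down. Finally, the normalized universal family on $\mathcal M_\theta$ is unique up to unique isomorphism, hence equivariant.
\end{proof}

\subsection{Stable sheaves and Dynkin quivers}

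Let $G\subset\SL(2,\C)$ be nontrivial, let $\cX=[\C^2/G]$, and let $Y$ be the minimal resolution. Let $\cQ$ be the affine quiver of $G$, with vertex set $I$, and let $S_i$ be the simple sheaf at the origin attached to $i\in I$. For $J\subset I$, let $\cQ_J$ be the full subquiver on $J$.

\begin{proposition}\label{prop:ADE}
For every $D\in\Pic(Y)\otimes\R$ there are a subset $J\subsetneq I$ and a $T$-equivariant McKay equivalence identifying $\Coh^{\zeta_D}(Y)$ with the modules whose dimension vector is supported on $J$. The first Chern classes of the sheaves corresponding to the $S_j$, $j\in J$, are the simple roots of $\Delta_D^+$, and $\cQ_J$ is an orientation of the Dynkin diagram of $\Delta_D$. Every proper full subdiagram of $\cQ$ occurs for some ample rational $D$.
\end{proposition}

\begin{proof}
The surface $Y$ is the modification of type I of $\cX$, and the functor is an equivalence. By Proposition~\ref{prop:modification}, a twist of it takes $\zeta_D$ to a weight $\xi$ and identifies the semistable objects. We have $\xi(\delta)=1$.

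Suppose that $\xi(S_i)<0$. The spherical twist \cite{ST} and its inverse are
\[
\tau_iM=\mathsf{cone}\big(\RHom(S_i,M)\otimes S_i\to M\big)\ ,\qquad\tau_i^{-1}M=\mathsf{fib}\big(M\to\RHom(M,S_i)^\ast\otimes S_i\big)\ .
\]
They are $T$-equivariant McKay functors. For a module $M$, the map $\Hom(S_i,M)\otimes S_i\to M$ is injective and the map $M\to\Hom(M,S_i)^\ast\otimes S_i$ is surjective. So $\tau_i$ satisfies (P1), and (P2) holds with $\sN=0$. As $\cH^{-1}\tau_i^{-1}M=\Ext^2(M,S_i)^\ast\otimes S_i$, the class $\sF$ consists of sums of copies of $S_i$. Hence \eqref{eq:negative} holds, and Lemma~\ref{lem:transfer} gives $(\cX,\xi)\leadsto(\cX,\xi\circ s_i)$, where $s_i$ is the simple reflection.

Since $\xi(\delta)=1$, only finitely many positive real roots have $\xi<0$, and this step lowers their number by one. We may thus assume that $\xi(S_i)\ge0$ for all $i$. Put $J=\{i\mid\xi(S_i)=0\}$, a proper subset of $I$. The $\xi$-semistable modules are then exactly those supported on $J$. Their composition factors are among the $S_j$ with $j\in J$, because a simple module away from the origin has dimension vector $\delta$.

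The composite equivalence induces an isomorphism between the Grothendieck groups of objects supported over the origin. On $Y$, this group is $H_2(Y,\Z)\oplus\Z$ by means of $(\ch_1,\chi)$, with Euler form $-\ch_1\cdot\ch_1$. On $\cX$ it is the affine root lattice with its Cartan form. Consider the vectors of square $2$ killed by the weight. On $Y$ they are the $(\beta,D\cdot\beta)$ with $\beta\in\Delta_D$, and on $\cX$ they are the roots of $\cQ_J$. So $\ch_1$ identifies the two root systems and takes the $S_j$ to a base of $\Delta_D$. This base consists of effective classes, so it is the base of $\Delta_D^+$.

Finally, given $J\subsetneq I$, choose a rational $\xi$ with $\xi(\delta)=1$ which vanishes on $S_j$ for $j\in J$ and is positive on the other $S_i$. On $Y$ it becomes $\zeta_D$ with $D$ rational, and the argument just given shows that $\Delta_D$ has diagram $\cQ_J$. Adding a sufficiently ample integral class makes $D$ ample and leaves $\Delta_D$ unchanged.
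\end{proof}

\section{McKay correspondence for Hall algebras}\label{s:hall}

We now lift the results of \S\ref{s:sheaves} to 2-Segal derived stacks. The formalism is that of \cite[\S4]{PS}.

\subsection{Categorified Hall algebras of orbifold surfaces}

For an orbifold surface $\cZ$, let $\bfPerf(\cZ)$ be the derived stack whose $S$-points are the perfect complexes on $\cZ\times S$ with support proper over $S$. It is locally geometric and locally of finite presentation. Indeed, $\cZ$ is open in a proper orbifold surface, whose derived category is smooth and proper \cite{BLS}, so \cite{TV} applies. The Waldhausen construction gives a 2-Segal object $\cS_\bullet\bfPerf(\cZ)$. For an open substack $\bfM$ closed under extensions, $\cS_\bullet\bfM$ is the open part consisting of the flags all of whose subquotients lie in $\bfM$.

Let us check that the Hall algebras of $\bfM=\bfCoh^{\zeta_D}(Y)$ are defined for real $D$. Extend $D$ to a smooth projective compactification, and choose an ample $H$ there with $H\pm D$ ample. Then subsheaves of semistable sheaves, and destabilizing quotients of arbitrary sheaves, have $H$-slope at most $1$. So $\bfM$ is open by the argument of \cite[Proposition~2.3.1]{HL}, and its components are quasi-compact by \cite[Theorem~3.3.7]{HL}.

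In the convolution diagram
\[
\bfM\times\bfM\longleftarrow\cS_2\bfM\longrightarrow\bfM\ ,
\]
the left map is a base change of the corresponding map for all sheaves, which is quasi-compact and derived lci \cite{PS}. A subsheaf with $\zeta_D=0$ of a semistable sheaf is semistable, as is the quotient. So the right map is a union of components of a relative Quot scheme. These are the properties from which \cite{PS,KV19} construct the three Hall products, and the products depend only on the 2-Segal derived stack.

\begin{lemma}\label{lem:open}
A McKay functor $\Phi$ from $Y$ to $\cX$ induces an open immersion $\bfPerf(Y)\to\bfPerf(\cX)$. If $\bfM\subset\bfPerf(Y)$ is open and closed under extensions, with image $\bfM'$, then $\Phi$ induces $\cS_\bullet\bfM\simeq\cS_\bullet\bfM'$. This equivalence is $T$-equivariant if the kernel is.
\end{lemma}

\begin{proof}
For each derived affine scheme $S$, the kernel defines an exact functor $\Phi_S$ on families, compatible with base change. The unit of the adjunction is an isomorphism of kernels, so $\Phi_S$ is fully faithful. The induced map of stacks is therefore a monomorphism. It is also an isomorphism on the tangent complexes $\RHom(F,F)[1]$, hence \'etale, hence an open immersion.

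Thus $\Phi_S$ is an equivalence between the full subcategories of families lying in $\bfM$ and in $\bfM'$, and it preserves and reflects cofibre sequences. It follows that it identifies the Waldhausen constructions, naturally in $S$. For an equivariant kernel, the same argument applies over $\mathsf BT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly (3) implies (2), and (2) implies (1) by Proposition~\ref{prop:necessary}. Assume (1), and take the functor and the weight $\xi$ of Theorem~\ref{thm:abelian}. By Lemma~\ref{lem:open}, the image of $\bfCoh^{\zeta_D}(Y)$ is an open substack of $\bfPerf(\cX)$. Its $\C$-points are exactly the $\xi$-semistable sheaves. So $\xi$-semistability is an open condition, the image is $\bfCoh^\xi(\cX)$, and (3) holds.

In particular the convolution diagram on $\cX$ has the properties recalled above, and the Hall algebras of the two sides are identified. At infinite slope we use Proposition~\ref{prop:infinite} in place of Theorem~\ref{thm:abelian}. Equivariance follows from Lemma~\ref{lem:equivariant}.
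\end{proof}

\subsection{Categorified Hall algebras in type ADE}

Let $\cQ$ be a Dynkin quiver. Let a torus $T$ scale the arrows of its double so that all products $aa^\ast$ have the same character. Since $\cQ$ is a forest, we may twist the vertex spaces by characters and assume that $T$ fixes the arrows of $\cQ$.

Stratify the truncation of $\bfRep(\Pi_\cQ)$ by the isomorphism class of the underlying representation $M$ of $\cQ$. By Gabriel's theorem, the strata are indexed by the multiplicities $(m_\gamma)$ of the indecomposables, where $\gamma$ runs over the positive roots. In each dimension vector there are finitely many. The stratum of $M$ is
\begin{equation}\label{eq:stratum}
[\Ext^1_\cQ(M,M)^\ast/\mathsf{Aut}(M)]\ ,
\end{equation}
and $\mathsf{Aut}(M)$ is an extension of $\prod_\gamma\GL(m_\gamma)$ by a unipotent group.

\begin{lemma}\label{lem:kunneth}
Let $\bfM$ and $\bfM'$ be components of $\bfRep(\Pi_\cQ)$ and $\bfRep(\Pi_{\cQ'})$, with $\cQ$ and $\cQ'$ as above. The external product is an equivalence for $\Cohb$ and an isomorphism for $\sfG_0$ and $\HBM_\ast$, also $T$-equivariantly.
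\end{lemma}

\begin{proof}
These stacks and their quotients by $T$ are quasi-compact with affine stabilizers. For such stacks, $\mathsf{IndCoh}$ is compactly generated, has $\Cohb$ as its compact objects, and takes products to tensor products \cite[\S\S3.3 and 4.2]{DG}. The map $(\bfM\times\bfM')/T\to\bfM/T\times\bfM'/T$ is a base change of the diagonal of $\mathsf BT$, so it is smooth and affine. By the Barr--Beck theorem, $\mathsf{IndCoh}$ of its source is the tensor product of $\mathsf{IndCoh}(\bfM/T)$ and $\mathsf{IndCoh}(\bfM'/T)$ over $\mathsf{QCoh}(\mathsf BT)$. Passing to compact objects gives the first claim.

For $\sfG$-theory, consider the map of connective spectra
\[
\sfG^T(\bfM)\otimes_{\mathsf K(\mathsf BT)}\sfG^T(\bfM')\longrightarrow\sfG^T(\bfM\times\bfM')\ .
\]
Both sides satisfy localization and homotopy invariance in $\bfM$. By \eqref{eq:stratum}, we may replace $\bfM$ by the classifying stack of a reductive group with trivial $T$-action. Both sides are then the sum of copies of $\sfG^T(\bfM')$ indexed by the irreducible representations of that group. So the map is an equivalence, and we take $\pi_0$.

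The equivariant Borel--Moore homology of each stratum is even and free over $H^\ast(\mathsf BT)$. The localization sequences show that the same holds for $\bfM$, and the K\"unneth formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\cQ$ now be the affine quiver of $G$. The dg-algebra $\Pi_\cQ$ is quasi-isomorphic to the classical preprojective algebra, which is Morita equivalent to $\C[x,y]\rtimes G$ \cite{CBH}. Under this equivalence $T$ scales the arrows, and it scales the relations by the determinant. By Proposition~\ref{prop:ADE} and Lemma~\ref{lem:open}, $\cS_\bullet\bfCoh^{\zeta_D}(Y)$ is the part of $\cS_\bullet\bfRep(\Pi_\cQ)$ with dimension vectors supported on $J$.

As a dg-category with object set $I$, the algebra $\Pi_\cQ$ is semi-free on the arrows of the double quiver and one loop of degree $-1$ at each vertex. Hence, over any base, a module vanishing outside $J$ is the same as a module over the semi-free dg-category obtained by deleting those vertices. This dg-category is $\Pi_{\cQ_J}=\prod_c\Pi_{\cQ_c}$. Together with Proposition~\ref{prop:ADE}, this proves (1) and the last assertion of the theorem.

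For a product of 2-Segal objects, the external product is a monoidal functor, because the Hall product is obtained from a lax symmetric monoidal functor on correspondences \cite{PS}. Likewise it is an algebra map on $\sfG_0$ and $\HBM_\ast$. So (2) follows from (1) and Lemma~\ref{lem:kunneth}.

The torus of scalars acts with weight one on every arrow, and all modules over a preprojective algebra of Dynkin type are nilpotent. In this setting, the twisted rational K-theoretical Hall algebra of $\Pi_{\cQ_c}$ is Lusztig's integral form of the Drinfeld half of the quantum loop algebra \cite[Theorem~A]{VV}. The sign-twisted cohomological Hall algebra is the positive half of the Yangian \cite{SV,YZ}. So (3) follows from (2).
\end{proof}

\begin{remark}
Theorem~\ref{thm:B}(1) does not extend to any other resolution of a quotient singularity. Such a resolution contains a smooth rational curve $C$ with $C^2\ne-2$. The sheaf $\sO_C(-1)$ is a simple object of $\Coh^{\zeta_0}(Y)$, and the moduli stack has virtual dimension $C^2$ there. For a Dynkin quiver, the virtual dimension at every simple module is $-2$.
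\end{remark}

\subsubsection{Betti numbers}
By Theorem~\ref{thm:B}(1), $\bfM_\beta$ is stratified by the stacks \eqref{eq:stratum} with $\sum_{\gamma\in\Delta_D^+}m_\gamma\gamma=\beta$. Each is smooth of dimension $\beta^2/2$ and has the cohomology of $\prod_\gamma\mathsf B\GL(m_\gamma)$. The localization sequences split by parity. Formula~\eqref{eq:betti} then follows from Euler's identity
\[
\sum_{m\ge0}\frac{y^m}{(1-q)\cdots(1-q^m)}=\prod_{k\ge0}\frac1{1-q^ky}\ .
\]

\appendix

\section{The perverse \texorpdfstring{$t$}{t}-structure of a fully faithful functor}\label{s:tilting}

We keep the notation and the assumptions (P1) and (P2) of \S\ref{ss:transfer}.

\begin{lemma}\label{lem:tilting}
The objects killed by $\Psi$ are the complexes with cohomology in $\sN$. There is a $t$-structure on $\sD'$ for which $\Psi$ is $t$-exact and $\Phi$ is right $t$-exact. Its heart $\Per=\Psi(\sA)$ is the tilt of $\sA'$ at the torsion pair
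\[
\sT=\sA'\cap\Per\ ,\qquad\sF=\sA'\cap\Per[-1]\ .
\]
One has $\Psi\cH^0\Phi P=P$ for $P\in\Per$, as well as $\Phi(\sT)\subset\sA$ and $\cH^0\Phi(\sF)\subset\sN$.
\end{lemma}

\begin{proof}
By (P1), the spectral sequence $\cH^i\Psi(\cH^jM)\Rightarrow\cH^{i+j}\Psi M$ has only two adjacent columns, so it degenerates. This proves the first claim. In particular $C(M)$ has cohomology in $\sN$ for all $M$.

Let $M\in\sD^{\le0}$. For $i>0$, the object $\cH^i\Phi\Psi M$ is a quotient of $\cH^{i-1}C(M)$, so it lies in $\sN$. By adjunction there is no nonzero map from $\Phi\Psi M$ to a shift of an object of $\sN$. So the top cohomology of $\Phi\Psi M$ cannot lie in positive degree, and $\Phi\Psi M\in\sD^{\le0}$.

It follows that $\Hom(\Psi M,\Psi M')=\Hom(\Phi\Psi M,M')=0$ for $M'\in\sD^{\ge1}$. Since $\Psi$ is essentially surjective, $(\Psi\sD^{\le0},\Psi\sD^{\ge0})$ is a bounded $t$-structure with the stated exactness properties. For $P$ in its heart, $t$-exactness gives $P=\Psi\cH^0\Phi P$. Hence $\Per=\Psi(\sA)\subset\sD'^{\,[-1,0]}$. A bounded heart with this property is the tilt at the indicated torsion pair \cite[Lemma~1.1.2]{Pol}.

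Finally, $\Phi(\sT)\subset\sD^{\le0}\cap\sD^{\ge0}=\sA$. For $F\in\sF$, the object $\Psi\cH^0\Phi F$ is the perverse cohomology of $F$ in degree $0$, which vanishes.
\end{proof}

\section{Cohomology computations for the local models}\label{s:local}

\begin{lemma}\label{lem:generator}
Consider a diagram \eqref{eq:local} of type I or II, and put $\Phi=Rq_\ast p^\ast$. There is a vector bundle $\cP$ generating the derived category of $\cZ'_0$, such that $\Phi\cP\simeq\sO_V\otimes W$ for a representation $W$ of $G$, and
\[
\RHom(\cP,\cP)\xrightarrow{\ \sim\ }\RHom(\Phi\cP,\Phi\cP)\ .
\]
\end{lemma}

\begin{proof}
\emph{Type I.} The functor $\Phi$ is the $G/N$-equivariant form of the McKay equivalence for $N$ \cite{KV00,BKR}. It is an equivalence, since the unit and counit can be tested after forgetting the action; see also \cite{IU}. Let $\mathcal R$ be the direct image of $\sO_\Gamma$ on $Y_N$, a vector bundle. Let $\cP$ be the direct image of $\mathcal R^\vee$ under the finite \'etale map $Y_N\to\cZ_0'$. Then
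\[
\RHom(\sO_V\otimes\C[G],\Phi F)=R\Gamma(Y_N,F\otimes\mathcal R)=\RHom(\cP,F)\ .
\]
So $\Phi\cP\simeq\sO_V\otimes\C[G]$, and all claims follow.

\emph{Type II.} This is a case of Kawamata's toric embedding \cite{Kaw05}, and we give the computation. Let $x,y,t$ be the coordinates on $\widetilde V$ for $\cZ'_0$. For a character $\psi$ of $\widetilde G$, let $\sO(\psi)$ be the line bundle whose sections are the functions of weight $\psi$, and put $\deg\psi=\langle\psi,\lambda\rangle$. The coordinates have degrees $a,b,-n$. Define the finite direct sum
\[
\cP=\bigoplus_{-(a+b)<\deg\psi\le0}\sO(\psi)\ .
\]
The Koszul complex of $x,y$ is exact on $\widetilde V$, and its twists relate the degrees $d$, $d-a$, $d-b$ and $d-a-b$. By induction on the degree, $\cP$ generates all the $\sO(\psi)$. These generate the derived category because $\widetilde V$ is quasi-affine.

The only nonzero cohomology groups of $\sO_{\widetilde V}$ are
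\[
H^0=\C[x,y,t]\ ,\qquad H^1=x^{-1}y^{-1}\C[x^{-1},y^{-1},t]\ .
\]
The second lies in degrees $\le-(a+b)$. Hence $\Ext^i(\cP,\cP)=0$ for $i>0$.

Let $\sO(\psi)$ be a summand of $\cP$ of degree $d$. Then $\Phi\sO(\psi)$ is the part of degree $d$ of the same cohomology, with $t$ replaced by the coordinate $v$ of degree $-1$. Again $H^1$ does not contribute. Since $d\le0$, the contribution of $H^0$ is $v^{-d}\,\C[v^ax,v^by]$. So $\Phi\sO(\psi)$ is $\sO_V$ twisted by a character of $G$.

It remains to compare endomorphisms. The functor $\Phi$ is the identity on $[(V\smallsetminus0)/G]$, and endomorphisms of $\Phi\cP$ extend uniquely from this open substack. In $\cZ'_0$ the same open substack is $\{t\ne0\}$. A monomial of $\C[x,y,t^{\pm1}]$ with a negative power of $t$ has degree at least $n\ge a+b$, whereas the degrees of two summands of $\cP$ differ by less than $a+b$. So endomorphisms of $\cP$ also extend uniquely, and $\Phi$ is bijective on them.
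\end{proof}

\end{document}
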